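\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Bord}{\mathsf{Bord}}
\DeclareMathOperator{\dBord}{\delta\mathsf{Bord}}
\DeclareMathOperator{\cMap}{\mathsf{cMap}}
\DeclareMathOperator{\dMap}{\delta\mathsf{cMap}}
\DeclareMathOperator{\Map}{\mathsf{Map}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Emb}{\mathsf{Emb}}
\DeclareMathOperator{\Diff}{\mathsf{Diff}}
\DeclareMathOperator{\Th}{\mathsf{Th}}
\DeclareMathOperator{\ext}{\mathsf{ext}}
\DeclareMathOperator*{\colim}{\mathsf{colim}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bit}[1]{\textbf{\textit{#1}}}

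\begin{document}

\title{A short proof of the parametrized Pontryagin--Thom theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Ayala and Francis that models compactly-supported maps to a Thom space by embedded bordisms. We also confirm their expectation that the simplicial topological space of these bordisms is Reedy fibrant.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix a smooth manifold with boundary $M$, and a real vector bundle $\xi=(E\to B)$ of rank $k$ over an arbitrary topological space. The classical Pontryagin--Thom theorem classifies compactly-supported maps $M\to\Th(\xi)$, up to homotopy, by the cobordism classes of their zero loci. Ayala and Francis~\cite{AF} promote this bijection to an equivalence of spaces. Their proof passes through spaces of smooth maps and a homotopy coherent treatment of normal bundles, which prompts the following.
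\begin{itemize}
\item[] {\bf Question.} {\it Can the space-level theorem be proved with no more differential topology than the implicit function theorem, partitions of unity, and Sard's theorem?}
\end{itemize}

We show that it can. A \bit{$\xi$-structure} on a codimension-$k$ submanifold $W$ is a continuous map $g\colon W\to B$ with an isomorphism $\nu_W\cong g^\ast\xi$ from the normal bundle. Equivalently, it is a \bit{bundle map} $\nu_W\to\xi$: a continuous map that carries fibers to fibers by linear isomorphisms. Let $\Bord^\xi_p(M)$ be the topological space of compact submanifolds of $\Delta^p\times M$ that are transverse to all strata and carry a $\xi$-structure. No collars are imposed. Taking preimages makes these a simplicial topological space $\Bord^\xi_\bullet(M)$, whose underlying simplicial set is denoted $\dBord^\xi_\bullet(M)$. (The details are in \S\ref{sec.sub} and \S\ref{sec.topology}.) The space of compactly-supported maps is
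\[
\cMap\bigl(M,\Th(\xi)\bigr)~:=~\colim_{K\subset M\text{ compact}}\Map_K\bigl(M,\Th(\xi)\bigr)~,
\]
the filtered homotopy colimit of the spaces of maps supported in $K$.

\begin{theorem}[Ayala--Francis]\label{thm.main}
For every $M$ and $\xi$ as above, the following hold.
\begin{enumerate}
\item There are equivalences of spaces, covariantly natural for open embeddings in $M$,
\[
\bigl|\dBord^\xi_\bullet(M)\bigr|~\simeq~\bigl|\Bord^\xi_\bullet(M)\bigr|~\simeq~\cMap\bigl(M,\Th(\xi)\bigr)~.
\]
\item $\dBord^\xi_\bullet(M)$ is a Kan complex.
\item $\Bord^\xi_\bullet(M)$ satisfies the Kan condition.
\end{enumerate}
\end{theorem}

The simplification comes from a change in the meaning of transversality. We call a \emph{continuous} section of a vector bundle transverse if, near each zero, it becomes a smooth submersion in \emph{some continuous} frame. This makes sense for maps to $\Th(\xi)$ with no assumption on $B$, and it is just enough to produce a smooth zero locus with a $\xi$-structure. It also makes the extension problems we meet local and convex, so that partitions of unity solve them. The proof follows a strictly natural zigzag, in which all terms but the last are simplicial \emph{sets}:
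\begin{equation}\label{eq.zigzag}
\xymatrix{
&\dMap^\pitchfork_\bullet(M)\ar[dl]_-{\bf \S\ref{sec.transv}}\ar[dr]^-{\bf \S\ref{sec.collapse}}\\
\dMap_\bullet(M)&&\dBord^\xi_\bullet(M)\ar[r]^-{\bf \S\ref{sec.space}}&\Bord^\xi_\bullet(M)~.
}
\end{equation}

In {\bf \S\ref{sec.local}} we define the transverse maps and prove the one local lemma about corners that we need. In {\bf \S\ref{sec.set}} we show that the left map in~(\ref{eq.zigzag}) is a weak equivalence of Kan complexes and that the middle map is a trivial Kan fibration. In {\bf \S\ref{sec.space}} we show, using a finite sequence of shears in charts, that $\Bord^\xi_\bullet(M)$ is Reedy fibrant. Every assertion about the simplicial space then follows formally from the corresponding one about the simplicial set.

\begin{remark}
The colimit above is how $\cMap$ is used in the proof of the stable corollary in~\cite{AF}, and for compact $M$ it is the usual mapping space. For noncompact $M$ it cannot be replaced by a subspace of the compact-open mapping space. Take $M=\RR$ and $\xi=(\RR\to\ast)$. That subspace is path-connected, by translation to infinity, whereas the signed count of points is a nontrivial cobordism invariant.
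\end{remark}

\subsection{Comparison to preceding works}

Modelling bordism by manifolds over simplices goes back to Quinn~\cite{Qu} and Buoncristiano--Rourke--Sanderson~\cite{BRS}. Coherent forms of the \emph{stable} theorem have recently been proved by Hedenlund--Oldervoll~\cite{HO} and Blakey--Keenan~\cite{BK}.

Theorem~\ref{thm.main}, and the idea of interpolating through transverse maps, are due to Ayala and Francis. They work with a simplicial space of smooth transverse maps. This requires them to reduce to the case that $B$ is a manifold, to compare strict and homotopy limits of mapping spaces, to prove that the zero locus depends continuously on the map, and to choose tubular neighborhoods in families. None of these steps occurs here, and we use no result of~\cite{AF}. They also remark that they expect Reedy fibrancy, and that it would give the first equivalence of the theorem; the deduction in \S\ref{sec.space} follows that suggestion. We define $\Bord^\xi_\bullet(M)$ as the simplicial topological space named in their statement, so we have no need of the $\infty$-categorical construction that they also give.

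Friedman--Medina-Mardones--Sinha~\cite{FMS} show that the singular complex of a smooth manifold deformation retracts onto its smooth transverse simplices. The second half of the proof of Proposition~\ref{prop.transv} is the standard perturbation argument that they use, from~\cite{GP}. The extension formula~(\ref{eq.ext}) is classical, and versions of it appear in both~\cite{AF} and~\cite{FMS}. Porcelli--Smith~\cite[\S7.3]{PS} treat transversality for continuous maps to Thom spaces in another way, using smoothing theory. Pushing the complement of a neighborhood to the basepoint is the usual device of Pontryagin and Thom (see~\cite[\S7]{Mi}). Obtaining a fibration from local families of diffeomorphisms is the method of Palais~\cite{Pa} and Cerf~\cite{Ce}.

\subsection*{Terminology}

Manifolds are smooth, Hausdorff and second countable. Maps, vector bundles and sections are only continuous unless called smooth. For a simplicial topological space $X_\bullet$, the realization $|X_\bullet|$ is the homotopy colimit. The \bit{Kan condition} asks that each map from $X_p$ to the homotopy limit of $X_\bullet$ over a horn $\Lambda_i[p]$ be surjective on path-components. For a subcomplex $K$ of a simplex, $X(K)$ denotes the strict limit over $K$. We call $X_\bullet$ \bit{Reedy fibrant} if each $X_p\to X(\partial[p])$ is a Serre fibration.

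We use the following textbook facts.
\begin{enumerate}
\item[(F1)] A locally compact, locally contractible subset of Euclidean space is a retract of an open neighborhood~\cite[IV.8]{Do}.
\item[(F2)] If $Z'\subset Z$ are two compact sets as in (F1), the inclusion is a cofibration. Hence any section of a fiber bundle over $Z\times[0,1]$ that is given over $Z\times\{0\}\cup Z'\times[0,1]$ extends~\cite{tD,St}.
\item[(F3)] A vector bundle over a manifold admits a smooth structure~\cite[\S4.3]{Hi}. Corners are allowed, since by (F1) the bundle extends to an open subset of Euclidean space.
\item[(F4)] A map is a Serre fibration if it is one over each member of an open cover of its target~\cite[\S6.3]{tD}.
\item[(F5)] A levelwise weak equivalence of bisimplicial sets induces a weak equivalence of diagonals~\cite[IV.1]{GJ}.
\end{enumerate}

\section{Transverse maps to $\Th(\xi)$}\label{sec.local}

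From now on $C:=\Delta^p\times M$, and $t_0,\dots,t_p$ are the barycentric coordinates. The \bit{facets} of $C$ are the subsets $\{t_i=0\}\cong\Delta^{p-1}\times M$. The \bit{strata} of $C$ are the products of an open face of $\Delta^p$ with $\partial M$ or with $M\smallsetminus\partial M$.

\subsection{Submanifolds}\label{sec.sub}

\begin{definition}
An \bit{equation} is a smooth map $y$ from an open subset of $C$ to $\RR^k$ whose restriction to each stratum is a submersion. A \bit{submanifold} of $C$ is a subset $W$ that, near each of its points, is the zero set of an equation.
\end{definition}

A \bit{box} at $w\in C$ is a smooth chart $(x,y)$ centered at $w$, restricted to a compact neighborhood $Q\times D$. Here $D\subset\RR^k$ is a ball and $Q$ is a product of intervals $[0,\epsilon]$ and $[-\epsilon,\epsilon]$. We require that those $t_i$ that vanish at $w$ be among the coordinates $x$, and that the others vanish nowhere on the box. A union of facets $A$ then meets the box in $Q_A\times D$, where $Q_A\subset Q$ is a union of faces $\{x_j=0\}$.

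By the inverse function theorem, a smooth map $y$ to $\RR^k$ that vanishes at $w$, and is a submersion there along the stratum of $w$, is the second coordinate of a box. In particular it is an equation near $w$, and our submanifolds are the codimension-$k$ submanifolds of~\cite{AF}. The differential $dy$ of an equation for $W$ trivializes $\nu_W=TC|_W/TW$. If $y'$ is a second equation for $W$, then near $w$
\begin{equation}\label{eq.hadamard}
y'=Hy~,\qquad\text{where }~H(x,y):=\int_0^1\partial_y y'(x,ry)\,dr~.
\end{equation}

A simplicial operator $\theta\colon\Delta^q\times M\to\Delta^p\times M$ is proper, and it maps each stratum submersively onto a stratum. So it pulls equations back to equations, and $d\theta$ induces a bundle map $\nu_{\theta^{-1}W}\to\nu_W$. Compact submanifolds with $\xi$-structure therefore form a simplicial set, which is $\dBord^\xi_\bullet(M)$.

\subsection{Transverse sections}

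The Thom space is the fiberwise one-point compactification of $E$, with the section at infinity collapsed to the basepoint $\ast$. The subset $E$ is open in it, and the zero-section $B$ is closed. Fiberwise division by scalars defines a continuous map
\begin{equation}\label{eq.divide}
(\Th(\xi)\smallsetminus B)\times[0,1]\longrightarrow\Th(\xi)\smallsetminus B~,\qquad(v,c)\longmapsto v/c~,
\end{equation}
where $v/0=\ast/c=\ast$.

A map $f$ from an open subset of $C$ to $\Th(\xi)$ determines a triple $(U,V,s)$. Here $U=f^{-1}(E)$, the bundle $V$ is the pullback of $\xi$ along $U\to E\to B$, and $s$ is the section of $V$ given by $f$. The support of $f$ is the closure of $U$. A modification or homotopy of $s$ over a compact subset of $U$ gives one of $f$, with the same support.

\begin{definition}
A \bit{frame} of $V$ is a continuous local trivialization $L\colon\RR^k\to V$. A section $s$ is \bit{transverse} if, near each of its zeros,
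\[
s=Ly\qquad\text{for some frame $L$ and some equation $y$.}
\]
A map to $\Th(\xi)$ is \bit{transverse} if its section is.
\end{definition}

The zero set $W$ of a transverse section is a submanifold. At $w\in W$, the section $s$ is differentiable in every frame, with derivative $L(w)\,dy_w\colon T_wC\to V_w$. Indeed, the product of a continuous matrix with a differentiable function is differentiable wherever that function vanishes. So $Ds:=L\,dy$ is a well-defined continuous isomorphism $\nu_W\cong V|_W$. If $s$ is the section of $f$, this is a $\xi$-structure on $W$, and we call $W$ with this structure the \bit{zero locus} of $f$. Formula~(\ref{eq.hadamard}) gives the following.

\begin{observation}\label{obs.convex}
Let $W$ be a submanifold, $\alpha\colon\nu_W\cong V|_W$ an isomorphism, and $y$ any equation for $W$ near $w\in W$. For a section $s$, these conditions on a neighborhood of $w$ are equivalent:
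\begin{itemize}
\item $s$ is transverse, with zero set $W$ and $Ds=\alpha$;
\item $s=Ly$ for a continuous family of linear maps $L\colon\RR^k\to V$ with $L\,dy=\alpha$ along $W$.
\end{itemize}
In particular, they are preserved by convex combinations with continuous coefficients.
\end{observation}

\begin{definition}
The simplicial set $\dMap_\bullet(M)$ has as its $p$-simplices the compactly-supported maps $\Delta^p\times M\to\Th(\xi)$. The simplicial subset $\dMap^\pitchfork_\bullet(M)$ consists of the transverse ones.
\end{definition}

The first is the filtered union of the singular complexes of the $\Map_K(M,\Th(\xi))$. It is therefore a Kan complex that presents $\cMap(M,\Th(\xi))$. By the chain rule, taking zero loci is a simplicial map $\dMap^\pitchfork_\bullet(M)\to\dBord^\xi_\bullet(M)$. An open embedding in $M$ acts on maps through extension by the basepoint, and on submanifolds by taking images. All maps in~(\ref{eq.zigzag}) commute with these actions.

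\subsection{Extension from facets}

Let $A$ be a union of facets and take a box at a point of $A$, so that $Q_A=\bigcup_{j\in J}\{x_j=0\}$ with $J\neq\emptyset$. For $I\subset J$, let $\pi_I$ set the coordinates indexed by $I$ to zero. For a vector-valued function $u$ on $Q_A$, or on $Q_A\times D$, put
\begin{equation}\label{eq.ext}
\ext(u)~:=~\sum_{\emptyset\neq I\subset J}(-1)^{|I|+1}\,u\circ\pi_I~.
\end{equation}
This extends $u$: on $\{x_j=0\}$ the terms for $I$ and $I\cup\{j\}$ cancel whenever $j\notin I\neq\emptyset$, leaving only the term for $\{j\}$. If $u$ is smooth on each face, then $\ext(u)$ is smooth.

\begin{lemma}\label{lem.local}
Let $A\subset C$ be a union of facets.
\begin{enumerate}
\item Suppose $W\subset A$ meets each of these facets in a submanifold of that facet. Then each $w\in W$ has a box in which $W=A\cap\{y=0\}$.
\item Let $V$ be a rank-$k$ vector bundle over an open set $U\subset C$. Let $s$ be a section over $A\cap U$ that is transverse on each facet of $A$. Take any box at a zero $w$ in which the zero set is $A\cap\{y=0\}$. Then $s=Ly$ on $A$ near $w$, for some frame $L$ defined near $w$ in $C$.
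\end{enumerate}
\end{lemma}

\begin{proof}
(1) The stratum of $w$ is also a stratum of every facet through $w$, so $W$ meets it in codimension $k$. Choose a box whose $y$-directions are complementary to $W$ in this stratum. After shrinking the box, the implicit function theorem presents $W$ on each facet as the graph of a smooth function of $x$. These functions agree on overlaps, so they define $u\colon Q_A\to D$. Now replace $y$ by $y-\ext(u)(x)$.

(2) Shrink the box and trivialize $V$ over it. By Observation~\ref{obs.convex}, on the face $\{x_j=0\}$ we have $s=L_jy$, with $L_j$ continuous and $L_j(w)$ invertible. The maps $\pi_I$ do not change $y$, so
\[
\ext(s)=Ly~,\qquad\text{where }~L:=\sum_{\emptyset\neq I\subset J}(-1)^{|I|+1}\,L_{\min I}\circ\pi_I~.
\]
Thus $s=Ly$ on $A$. Differentiating at $w$ along $\{x=0\}$ gives $L(w)=L_j(w)$, so $L$ is a frame near $w$.
\end{proof}

\section{The simplicial set $\dBord^\xi_\bullet(M)$}\label{sec.set}

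The goal of this section is the discrete form of the main theorem.

\begin{theorem}\label{thm.set}
The inclusion $\dMap^\pitchfork_\bullet(M)\subset\dMap_\bullet(M)$ is a weak equivalence of Kan complexes. The zero locus map $\dMap^\pitchfork_\bullet(M)\to\dBord^\xi_\bullet(M)$ is a trivial Kan fibration, and $\dBord^\xi_\bullet(M)$ is a Kan complex.
\end{theorem}

We deduce it in \S\ref{sec.proof.set} from two extension statements.

\subsection{Relative transversality}\label{sec.transv}

\begin{prop}\label{prop.transv}
Let $A\subset C$ be a union of facets, possibly empty. Let $f\colon C\to\Th(\xi)$ be compactly-supported and transverse on each facet of $A$. Then $f$ is homotopic to a transverse map, relative to $A$ and through maps with the same support.
\end{prop}

\begin{proof}
Let $(U,V,s)$ be the triple of $f$. Give $V$ a smooth structure, by (F3), and a norm. The zero set of $s$ is compact, so there is a compactly-supported smooth function $\mu$ on $U$ that is positive on it. Let $\lambda$ be the product of $\mu$ with the $t_i$ that define the facets of $A$, and put $A':=\lambda^{-1}(0)\subset U$. This closed set contains $A\cap U$ and the complement of a compact set, and it agrees with $A$ near each zero of $s$. It suffices to find a transverse section that equals $s$ on $A'$, for we can then use the straight-line homotopy.

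\smallskip
{\bf Step 1:} \emph{There are a smooth section $\sigma$ and a continuous automorphism $G$ of $V$ with $\sigma=Gs$ on $A'$.}

Near any $w\in U$ we can write $s=Ly$ on $A'$, with $L$ a frame and $y$ a smooth map to $\RR^k$. If $s(w)\neq0$, complete $s$ to a frame and take $y$ constant. If $s(w)=0$ and $w\in A$, use Lemma~\ref{lem.local}. In the remaining case $w\notin A'$, and the condition is vacuous.

Choose a smooth frame $L'$ with $L'(w)=L(w)$. Near $w$, the smooth section $\sigma=L'y$ and the endomorphism $G=L'L^{-1}$ satisfy
\[
\sigma=Gs\ \text{ on }A'\qquad\text{and}\qquad\|G-\mathrm{id}\|<1~.
\]
Both conditions are convex in $(\sigma,G)$, so a smooth partition of unity gives such a pair over all of $U$. The second condition makes $G$ invertible.

\smallskip
{\bf Step 2:} \emph{Perturb $\sigma$.}

Choose smooth sections $\sigma_1,\dots,\sigma_m$ that span $V$ over the support of $\mu$, and for $a\in\RR^m$ put
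\[
\sigma^a~:=~\sigma+\lambda\sum_j a_j\sigma_j~.
\]
Off $A'$, the derivative in $a$ is onto the fiber of $V$. By Sard's theorem~\cite[\S2.3]{GP}, we can fix $a$ so that, off $A'$, the restriction of $\sigma^a$ to every stratum is transverse to zero in the usual sense.

A zero of $\sigma^a$ in $A'$ is a zero of $s$, and so lies in a facet of $A$. On that facet $\sigma^a=Gs$ is transverse, so its derivative along the stratum is onto there as well. Thus $\sigma^a$, written in a smooth frame, is an equation near each of its zeros. The section $G^{-1}\sigma^a$ is therefore transverse, and it equals $s$ on $A'$.
\end{proof}

\subsection{Relative collapse maps}\label{sec.collapse}

\begin{prop}\label{prop.collapse}
Let $W\subset C$ be a compact submanifold with a $\xi$-structure, and let $A=\partial\Delta^p\times M$. Let $f_A\colon A\to\Th(\xi)$ be compactly-supported. Suppose that on each facet $f_A$ is transverse, with zero locus the corresponding face of $W$. Then $f_A$ extends to a compactly-supported transverse map on $C$ with zero locus $W$.
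\end{prop}

\begin{proof}
The maps $f_A$ and $g\colon W\to B\subset\Th(\xi)$ agree on $A\cap W$. The closed set $A\cup W$ is star-shaped in a suitable box at each of its points, so by (F1) their union extends to a map $f_0\colon O\to\Th(\xi)$ on an open neighborhood of $A\cup W$. Let $(U,V,s_0)$ be its triple. The $\xi$-structure is an isomorphism $\alpha\colon\nu_W\cong V|_W$.

\smallskip
{\bf Step 1:} \emph{Correct the derivative along $W$.}

Take a small box at $w\in W$ in which $W=\{y=0\}$. Trivialize $V$ over it, and write $\alpha=a(x)\,dy$. If $w\in A$, Lemma~\ref{lem.local}(2) gives $s_0=Ly$ on $A$, and by hypothesis $L(x,0)=a(x)$ for $x\in Q_A$. If $w\notin A$, the box misses $A$ and we put $L=0$. In either case, the local section
\[
s_w(x,y)~:=~\bigl(L(x,y)-L(x,0)+a(x)\bigr)\,y
\]
equals $s_0$ on $A$, and it satisfies the conditions of Observation~\ref{obs.convex} along $W$.

Choose finitely many functions $\rho_w\geq0$, supported in these boxes, whose sum is $1$ near $W$. Put
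\[
s_1~:=~\sum\rho_ws_w+\Bigl(1-\sum\rho_w\Bigr)s_0~.
\]
This equals $s_0$ on $A$ and off a compact subset of $U$, so it defines an extension $f_1\colon O\to\Th(\xi)$ of $f_A$. By Observation~\ref{obs.convex}, $f_1$ is transverse near $W$, with zero locus $W$ there.

\smallskip
{\bf Step 2:} \emph{Push the rest to the basepoint.}

The zeros of $f_1$ outside $W$ form a closed subset of $O$ that is disjoint from $A\cup W$. Delete it from $O$. Choose $\chi\colon C\to[0,1]$ with compact support in $O$, equal to $1$ near the union of $W$ and the support of $f_A$. The required map is $f_1/\chi$ on $O$ and $\ast$ elsewhere. It equals $f_1$ near $W$ and $f_A$ on $A$. Away from $W$ it is continuous and misses $B$, by~(\ref{eq.divide}).
\end{proof}

\subsection{Proof of Theorem~\ref{thm.set}}\label{sec.proof.set}

A horn in $\dMap^\pitchfork_\bullet(M)$ is a compactly-supported map on $A=\Lambda^p_i\times M$ that is transverse on each facet. Extend it over $C$ using a retraction $\Delta^p\to\Lambda^p_i$, and apply Proposition~\ref{prop.transv}. The result fills the horn, so $\dMap^\pitchfork_\bullet(M)$ is a Kan complex.

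For $A=\partial\Delta^p\times M$, the same proposition says that every simplex of $\dMap_\bullet(M)$ with transverse boundary is homotopic, relative to its boundary, to a transverse simplex. The cases $p=n$ and $p=n+1$ show that the inclusion is surjective and injective on $\pi_n$, for every $n\geq0$ and every basepoint.

Proposition~\ref{prop.collapse} is exactly the statement that the zero locus map has the right lifting property for all $\partial[p]\subset[p]$. It is thus a trivial Kan fibration, and so it has a section. This exhibits $\dBord^\xi_\bullet(M)$ as a retract of a Kan complex. \qed

\section{The simplicial space $\Bord^\xi_\bullet(M)$}\label{sec.space}

It remains to bring in the topology, which is recalled in \S\ref{sec.topology}. All that we need about it is the following.

\begin{theorem}\label{thm.reedy}
$\Bord^\xi_\bullet(M)$ is a Reedy fibrant simplicial topological space, on which open embeddings in $M$ act continuously.
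\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm.main} from Theorem~\ref{thm.reedy}]
Statement (2) is part of Theorem~\ref{thm.set}. Write $X_\bullet=\Bord^\xi_\bullet(M)$, and let $Y_{p,q}$ be the set of singular $q$-simplices of $X_p$. The diagonal of $Y$ presents $|X_\bullet|$, and $Y_{\bullet,0}=\dBord^\xi_\bullet(M)$.

Evaluation at a vertex, $Y_{\bullet,q}\to Y_{\bullet,0}$, is a trivial Kan fibration. Indeed, a lifting problem for $\partial[p]\subset[p]$ asks us to lift a map $\Delta^q\to X(\partial[p])$ to $X_p$ given a lift at one vertex, and Serre fibrations allow this. The inclusion of constant simplices $Y_{\bullet,0}\to Y_{\bullet,q}$ is a section, and hence a weak equivalence. By (F5), $|\dBord^\xi_\bullet(M)|\to|X_\bullet|$ is an equivalence. Together with Theorem~\ref{thm.set}, this shows that every map in the natural zigzag~(\ref{eq.zigzag}) is an equivalence on realizations, which proves (1).

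For a subcomplex $K$ of a simplex, $X(K)$ is built by successive pullbacks along the fibrations $X_r\to X(\partial[r])$, one for each nondegenerate simplex of $K$. By induction, it is the homotopy limit over $K$. The points of $X(\Lambda_i[p])$ are the horns of $\dBord^\xi_\bullet(M)$, so (2) says that $X_p\to X(\Lambda_i[p])$ is surjective. This proves (3).
\end{proof}

\subsection{Families of submanifolds}

Let $T$ be a topological space. A map on an open subset of $T\times C$ is \bit{$T$-smooth} if its derivatives of all orders in the $C$-directions exist and are jointly continuous. The inverse and implicit function theorems hold for such maps, with $\tau\in T$ as a continuous parameter.

\begin{definition}
A \bit{$T$-family} in $C$ is a subset $W\subset T\times C$, with fibers $W_\tau$, such that:
\begin{enumerate}
\item[(i)] each $W_\tau$ is compact, and $\{\tau\mid W_\tau\subset O\}$ is open for each open $O\subset C$;
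\item[(ii)] near each of its points, $W$ is the zero set of a $T$-smooth map $y$ for which every $y_\tau$ is an equation.
\end{enumerate}
The normal bundles of the fibers form a vector bundle $\nu_W$ over $W$. A $\xi$-structure on the family is a bundle map $\nu_W\to\xi$.
\end{definition}

\begin{lemma}\label{lem.shear}
Let $A$ be a union of facets, and let $W\subset T\times A$ meet each of them in a $T$-family; or let $A=C$, and let $W$ be a $T$-family. For $\tau$ in a neighborhood of any given $\tau_0$, there are diffeomorphisms $h_\tau$ of $C$ that preserve each stratum and satisfy $h_\tau(W_\tau)=W_{\tau_0}$. They are supported in a fixed compact set, and both they and their inverses are $T$-smooth.
\end{lemma}

\begin{proof}
Write $W_0=W_{\tau_0}$. We shrink $T$ around $\tau_0$ finitely many times without comment. If $A=C$, read $Q_A$ as $Q$ and $\ext$ as the identity.

By Lemma~\ref{lem.local}(1), there are finitely many boxes in each of which $W_0=A\cap\{y=0\}$, and compact sets $K_1,\dots,K_r\subset W_0$ that cover $W_0$, with $K_j$ interior to the $j$th box. In any one of these boxes, $W_\tau$ is the graph of a function $u_\tau\colon Q_A\to D$ that is $T$-smooth on each face and has $u_{\tau_0}=0$. Near the compact set $Q_A\times\{0\}$ this is the implicit function theorem, and (i) keeps $W_\tau$ out of the rest of the box.

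Choose a smooth function $\rho$, supported in the interior of the $j$th box, that equals $1$ near $K_j$. Consider the shear
\[
(x,y)~\longmapsto~\bigl(x,\ y-\rho(x,y)\ext(u_\tau)(x)\bigr)~,
\]
extended by the identity. It is the identity at $\tau_0$. For nearby $\tau$, it differs from the identity on each $\{x\}\times D$ by a contraction, so it is a diffeomorphism of the required kind. It has two further properties.
\begin{itemize}
\item It fixes each point of $W_\tau\cap W_0$, since $u_\tau(x)=0$ at such a point of the box.
\item The image of $W_\tau$ contains $K_j$, since $(x,u_\tau(x))\mapsto(x,0)$ for $(x,0)\in K_j$.
\end{itemize}
Apply this for $j=1,\dots,r$ in turn, each time replacing $W$ by its image, and let $h_\tau$ be the composite. Then $h_\tau(W_\tau)\supset W_0$. In each box both sets are graphs over $Q_A$, and by (i) the boxes cover $h_\tau(W_\tau)$. So the two sets are equal.
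\end{proof}

\subsection{The topology}\label{sec.topology}

For a compact manifold with corners $N$, let $\Emb^\xi(N,C)$ be the set of pairs $(e,\phi)$, where $e$ is a diffeomorphism of $N$ onto a submanifold of $C$ and $\phi$ is a $\xi$-structure on $e(N)$. Give $e$ the $C^\infty$ topology. Regard $\phi$ as a map from $N$ to the total space of the bundle $\Hom(TC,\xi)$ over $C\times B$, and give it the compact-open topology. As in~\cite{AF},
\[
\Bord^\xi_p(M)~:=~\coprod_{[N]}\Emb^\xi(N,C)/\Diff(N)~,
\]
where $[N]$ runs over diffeomorphism classes.

\begin{lemma}\label{lem.families}
A function $T\to\Bord^\xi_p(M)$ is continuous if and only if its values form a $T$-family with $\xi$-structure.
\end{lemma}

\begin{proof}
Given a family, take $N=W_{\tau_0}$ and $h_\tau$ as in Lemma~\ref{lem.shear}, with $A=C$. The embeddings $h_\tau^{-1}|_N$ and the given $\xi$-structures define a continuous lift to $\Emb^\xi(N,C)$ near $\tau_0$.

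For the converse, consider first the tautological case $T=\Emb^\xi(N,C)$. Since $N$ is compact, (i) holds, the union of the $e(N)$ in $T\times C$ is homeomorphic to $T\times N$, and the $\phi$ are jointly continuous on it. For (ii), take a box in which $e_0(N)=\{y=0\}$, and use $x\circ e_0$ as a chart of $N$. For $e$ near $e_0$, the map $x\circ e$ is close to the identity. It preserves the faces of the orthant, because $e$ carries corners of $N$ to corners of $C$ of the same depth. By the inverse function theorem, $e(N)$ meets a smaller box in the graph of the $T$-smooth function $y\circ e\circ(x\circ e)^{-1}$. This gives (ii).

This function depends only on $e(N)$. The quotient map by $\Diff(N)$ is an open surjection, so all of its base-changes are quotient maps. Hence (i), (ii) and the continuity of the $\xi$-structure descend to $T=\Bord^\xi_p(M)$. The general case follows by pulling back.
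\end{proof}

\subsection{Proof of Theorem~\ref{thm.reedy}}

Preimages under simplicial operators, and images under open embeddings in $M$, carry families with $\xi$-structure to families with $\xi$-structure. So these operations are continuous, by Lemma~\ref{lem.families}.

Write $X_\bullet=\Bord^\xi_\bullet(M)$ and $A=\partial\Delta^p\times M$. By the same lemma, the tautological subset of $X(\partial[p])\times A$ meets each facet in a family with $\xi$-structure. By (F4), it suffices to prove that $X_p\to X(\partial[p])$ is a Serre fibration over an open set $T$ on which Lemma~\ref{lem.shear} supplies diffeomorphisms $h_\tau$.

Let $P$ be a cube and let $\gamma\colon P\times[0,1]\to T$ be a map. A lift over $P\times\{0\}$ is a $P$-family $Z\subset P\times C$ with $\xi$-structure. Define a $(P\times[0,1])$-family $W$ by
\[
W_{(a,r)}~:=~h_{\gamma(a,r)}^{-1}\,h_{\gamma(a,0)}\,(Z_a)~.
\]
It is $Z$ at $r=0$, and it meets $A$ in the submanifolds prescribed by $\gamma$. The same diffeomorphisms identify $W$ with $Z\times[0,1]$, and the part of $W$ in $A$ with $Z'\times[0,1]$, where $Z':=Z\cap(P\times A)$.

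It remains to extend the $\xi$-structure, which is given over $Z\times\{0\}\cup Z'\times[0,1]$. A $\xi$-structure is a section of the fiber bundle over $W$ whose fiber at $w$ is the space of linear isomorphisms from $(\nu_W)_w$ to fibers of $\xi$. The sets $Z'\subset Z$ are compact. They are locally contractible, being locally graphs over $P\times Q_A$ and $P\times Q$. So the section extends by (F2), and by Lemma~\ref{lem.families} the resulting family is the required lift of $\gamma$. \qed

\end{document}
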